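# Seedless privacy amplification at the uncertainty bound based on adaptive composite coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Privacy amplification normally consumes an independent random seed. Fixed composite codes avoid the seed, but only when the distribution or the weight of the errors is known. We give a seedless scheme that needs only the premise of the entropic uncertainty relation: had Alice's $n$ qubits been measured in the conjugate basis, the outcome would have fallen in some set of $2^r$ strings. The set is arbitrary and unknown, and the eavesdropper is quantum. For $r\le(1/2-\delta)n$, one explicit polynomial-time function extracts $n-r-O(\log(n/\varepsilon))$ bits with error $\varepsilon$, which may be exponentially small. No scheme, seeded or not, extracts more than $n-r+1$ bits, and no fixed linear code extracts even one. Applied to BB84, the scheme reaches the Shor–Preskill rate against coherent attacks up to the 11% threshold.

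## I. Introduction

Quantum key distribution (QKD) ends with privacy amplification, which compresses a partly secret string into a secret key [1]. Many security proofs fix the key length in two steps. They first show that the outcome of a conjugate measurement on Alice's $n$ qubits could have been narrowed down to $2^r$ possibilities. The uncertainty relation and the leftover hash lemma then give a key of about $n-r$ bits [2–5]. This argument is independent of the attack, but it needs a randomly selected hash function. A min-entropy bound alone does not allow the seed to be removed [6].

Li and Zhao [7] proposed to replace the hash function by a composite code, that is, a fixed pair of nested linear codes. Their analysis assumes perfect codes and an eavesdropper who sees the raw key through a binary symmetric channel. Rigorous seedless results also rely on special structure. For memoryless sources one can use a good code for the dual channel [8]. If at most $pn$ phase errors occur, one can use a code of distance greater than $2pn$ [9–11]. Gilbert–Varshamov codes then give the rate $1-h(2p)$ instead of $1-h(p)$, where $h$ is the binary entropy, and Shor and Preskill close this gap with a random permutation [12]. Foreman and Masanes [13] extract deterministically from a Bell violation, and Ref. [14] carries their method to partly trusted devices. Their multi-bit functions are non-explicit functions with small Fourier coefficients, and for an arbitrary set of $2^r$ phase errors that property certifies only about $n-2r$ bits. Recent low-error extractors [15] concern classical sources. Can an efficient seedless scheme deliver the full $n-r$ bits from the uncertainty premise alone?

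We show that it can whenever $r/n$ stays below $1/2$. To our knowledge no such scheme was known. We keep the nested codes of Ref. [7], but let the raw key itself select each code in the chain. Several ingredients come from classical extractor theory: reusing a source with a seed drawn from it [16], merging candidate seeds of different lengths [17], linear lossless condensers [18,19], and the linear somewhere condenser of Li and Zhong [20]. The main new step is to show that a short nonlinear measurement, which destroys the small set of phase errors, can select the code at only a logarithmic cost in key length. Section II describes the leakage model and prepares four lemmas. Section III gives the scheme, its security proof and the QKD protocol.

## II. Phase errors and information leakage

Write $\mathbb F=\mathbb F_2$ and take logarithms to base 2. Alice obtains the raw key $z\in\mathbb F^n$ by measuring $n$ qubits in the basis $|z\rangle$. The conjugate basis is $|\tilde x\rangle=2^{-n/2}\sum_z(-1)^{x\cdot z}|z\rangle$. The operator $Z^v|z\rangle=(-1)^{v\cdot z}|z\rangle$ shifts the conjugate label from $x$ to $x+v$.

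For $S\subseteq\mathbb F^n$ let $P_S=\sum_{x\in S}|\tilde x\rangle\langle\tilde x|$. A joint vector $\psi$ of Alice and Eve is *supported on* $S$ if $P_S\psi=\psi$. Mixed states are covered by giving Eve the purification. We write $\Pi_\omega$ for the projector onto the strings $z$ that produce a classical value $\omega$. The error of a $k$-bit key $K=f(z)$ is

$$
\Delta(f,\psi)=\tfrac12\big\|\rho_{KE}-2^{-k}\mathbb 1\otimes\rho_E\big\|_1=\max_O\,\langle\psi|O|\psi\rangle,\qquad O=\sum_K\Pi_K\otimes N_K. \tag{1}
$$

Here $N_K=M_K-2^{-k}\sum_{K'}M_{K'}$ with $0\le M_K\le\mathbb 1$. We use only that the $N_K$ are Hermitian, have norm at most 1 and sum to zero. In particular $\|O\|\le1$.

**Theorem 1.** *For every $\delta\in(0,1/2)$ there are constants $c_1,c_2>0$ with the following property. Let $n$ be large, let $0\le r\le(1/2-\delta)n$ be an integer, and let $2^{-c_1n}\le\varepsilon\le1/2$. There is an explicit function $f:\mathbb F^n\to\{0,1\}^k$, computable in time polynomial in $n$, with*

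$$k\ge n-r-c_2\log(n/\varepsilon),$$

*such that $\Delta(f,\psi)\le\varepsilon$ for every unit vector $\psi$ supported on a set of at most $2^r$ strings.*

The length is optimal up to the logarithmic term. Indeed, $|0\rangle^{\otimes r}|+\rangle^{\otimes(n-r)}$ is supported on $2^r$ strings and yields only $2^{n-r}$ raw keys. Hence $k\le n-r+1$, even with a public seed.

Fixed linear codes fail under this premise already for $r=1$. In composite coding with $C_2\subsetneq C_1$, Alice announces $z+u$ for some $u\in C_1$ and keeps the coset $u+C_2$. Take $v\in C_2^\perp\setminus C_1^\perp$. The state $(|\tilde0\rangle+|\tilde v\rangle)/\sqrt2$ forces $v\cdot z=0$, so the announcement reveals the key bit $v\cdot u$.

If efficiency is ignored, a suitable function exists for every $r$ by a theorem of Rudelson and Vershynin [21]. They show that a uniformly random set $\Omega$ of $2^{n-k}$ strings satisfies

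$$\mathbb E\max_{|S|\le2^r}\big\|P_S(2^k\Pi_\Omega-\mathbb 1)P_S\big\|\le\varepsilon$$

once $2^{n-k}\ge c\,r^2(2^rn/\varepsilon^2)\log(2^rn/\varepsilon^2)$, for $r\ge1$ and an absolute constant $c$. By Eq. (1), some partition of $\mathbb F^n$ into $2^k$ equal parts therefore works with $k=n-r-2\log(1/\varepsilon)-O(\log n)$. That function is a random table with $2^n$ entries. The content of Theorem 1 is that it can be replaced by an algorithm.

The *reading* of a subspace $V$ with a given basis is the list of inner products of $z$ with the basis vectors. Any function of this reading, viewed as an operator, is a linear combination of the $Z^v$ with $v\in V$. It therefore maps vectors supported on $S$ to vectors supported on $S+V$. It also commutes with $P_\Omega$ whenever $\Omega$ is $V$-invariant, meaning $\Omega+V=\Omega$.

Call a $d$-bit function $s$ of $z$ *flat on $S$* if $\|\Pi_s\varphi\|^2\le2^{1-d}\|\varphi\|^2$ for every value $s$ and every $\varphi$ supported on $S$. If $\dim V=2m\ge2d$, regard the reading of $V$ as a pair $(\xi,\zeta)\in\mathbb F_{2^m}^2$. The *product string* of $V$ consists of the first $d$ bits of $\xi\zeta$.

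**Lemma 1.**

*(a) If no two points of $S$ differ by a nonzero vector of $V$, the reading of $V$ is flat on $S$.*

*(b) If $\dim V=2m$ and each coset of $V$ contains at most $2^{m-d}$ points of $S$, the product string of $V$ is flat on $S$.*

*(c) Let $s$ be a function of the reading of $V$ that is flat on $S$. Let $\Omega_s$ be $V$-invariant sets, and suppose each $x\in S$ lies in at most a fraction $p$ of them. Then, for $\varphi$ supported on $S$,*

$$\sum_s\|P_{\Omega_s}\Pi_s\varphi\|^2\le2p\|\varphi\|^2 .$$

*Proof.* (a) We have $\Pi_s=|V|^{-1}\sum_{v\in V}\pm Z^v$, and $P_SZ^vP_S=0$ for $v\ne0$.

(b) Write $\Pi_s=2^{-d}(\mathbb 1+\sum_a\pm U_a)$, where the sum has $2^d-1$ terms $U_a=(-1)^{\mathrm{Tr}(a\xi\zeta)}$ with $a\ne0$. Every coefficient in the expansion of $U_a$ in the $Z^v$, $v\in V$, has modulus $2^{-m}$. Thus $P_SU_aP_S$ is block diagonal, with blocks of size at most $2^{m-d}$ and entries of modulus $2^{-m}$. Its norm is at most $2^{-d}$, which gives $\|P_S\Pi_sP_S\|\le2^{1-d}$.

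(c) The two projectors commute, so the sum is at most $2^{1-d}\sum_s\|P_{\Omega_s}\varphi\|^2\le2p\|\varphi\|^2$. ∎

Part (c) lets a string computed from the raw key play the role of a seed. We next need codes that such a seed can select. A family $(C_s)$ of $j$-dimensional subspaces of $\mathbb F^N$, indexed by seeds $s$, is *$\gamma$-lossless* if every set $S$ with $|S|\le2^{r+1}$ meets on average at least $(1-\gamma)|S|$ cosets of $C_s$.

**Lemma 2.** *Let $N\le n$, $r<n$, $0<\alpha\le1$ and $0<\gamma\le1/2$. Put $a'=\lceil\log(n^2/\gamma)\rceil$ and $a=\lceil a'/\alpha\rceil$. A $\gamma$-lossless family, with $C_s$ computable in time polynomial in $n$ and $a$, exists in each of the following cases:*

*(i) $j\le N-(1+\alpha)(r+1+a)$, with seed length $a+a'$;*

*(ii) $j\le N-r-1-\log(3/\gamma)$, with seed length $2\alpha n+O(a)$.*

*Proof.* (i) Put $q=2^{a+a'}$ and $u=\lceil(r+1)/a\rceil$. Embed $\mathbb F^N$ linearly in the polynomials over $\mathbb F_q$ of degree less than $n'=\lceil N/\log q\rceil$. Fix an irreducible polynomial $I$ of degree $n'$, which can be found deterministically in polynomial time [22]. For $s\in\mathbb F_q$ let

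$$\Gamma_s(P)=\big((P^{2^{ai}}\bmod I)(s)\big)_{0\le i<u}.$$

Theorem 3.3 of Ref. [18] states that

$$\sum_s|\Gamma_s(S)|\ge\big(q-(n'-1)(2^a-1)u\big)|S|\qquad\text{whenever }|S|\le2^{au}.$$

The right side is at least $(1-\gamma)q|S|$. As noted in Ref. [19], $\Gamma_s$ is $\mathbb F$-linear. It has $u\log q\le(1+\alpha)(r+1+a)$ output bits, so we may take for $C_s$ a $j$-dimensional subspace of its kernel.

(ii) We construct a $3\gamma$-lossless family for $j\le N-r-1-\log(1/\gamma)$, and then replace $\gamma$ by $\gamma/3$. First apply (i) with the largest permitted dimension $j_1\le j$, taking $j_1=0$ if none is permitted. The quotient space has dimension $N'=N-j_1$, and $j_2=j-j_1\le\alpha n+2a+1$ dimensions remain to be chosen in it.

For a second seed $(\xi,\zeta)\in\mathbb F_{2^{j_2+a'}}^2$, define the standard linear hash

$$g(z)=\text{the first }j_2\text{ bits of }\ \xi\sum_{i<N'}z_i\zeta^i. \tag{2}$$

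For $z\ne0$ we have $\Pr[g(z)=0]\le(1+\gamma)2^{-j_2}$. Let $S\subseteq\mathbb F^{N'}$ with $|S|\le2^{r+1}$. The number of triples $(x,x',w)\in S^2\times\mathbb F^{j_2}$ with $x+x'=g^{\mathsf T}w$ equals

$$2^{j_2-N'}\sum_{z:\,g(z)=0}\Big|\sum_{x\in S}(-1)^{x\cdot z}\Big|^2 .$$

By Parseval's identity its mean is at most $2^{j_2-N'}|S|^2+(1+\gamma)|S|$. Exactly $|S|$ triples have $w=0$, so the others number at most $2\gamma|S|$ on average.

If $g^{\mathsf T}$ is injective, choose its image as the subspace. The number of triples with $w\neq0$ then bounds the difference between $|S|$ and the number of cosets met. Otherwise there are at least $|S|$ such triples, and any $j_2$-dimensional subspace obeys the same bound. The two stages together lose at most a fraction $3\gamma$. ∎

**Lemma 3.** *Let $(C_s)$ be $\gamma$-lossless and $|S|\le2^r$. There are sets $F_s\subseteq S$, each with at most one point in every coset of $C_s$, such that:*

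*(a) each $x\in S$ lies outside $F_s$ for at most a fraction $2\gamma$ of the seeds;*

*(b) each $x\in\mathbb F^N$ lies in $(F_s+C_s)\setminus F_s$ for at most a fraction $2\gamma$ of the seeds.*

*Proof.* Let $S'$ consist of the points outside $S$ that lie in $S+C_s$ for more than a fraction $2\gamma$ of the seeds. Then $|S'|\le|S|$, since otherwise $S$ together with $|S|$ points of $S'$ would violate losslessness. So $S^*=S\cup S'$ has at most $2^{r+1}$ points.

In any nonempty subset of $S^*$, the mean fraction of points that share their coset with another point of the subset is at most $2\gamma$. Hence some point does so for at most a fraction $2\gamma$ of the seeds. Place that point last, remove it, and repeat. In the resulting order, each point of $S^*$ is first in its coset for all but a fraction $2\gamma$ of the seeds.

Let $F_s$ consist of the points of $S$ that are first in their cosets. This gives (a). A point of $S^*$ that lies in $(F_s+C_s)\setminus F_s$ is not first in its coset, which gives (b) on $S^*$. Outside $S^*$, (b) holds by the definition of $S'$. ∎

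The last lemma supplies the initial seeds. It is a version, for fibres of sets, of the condenser of Ref. [20]. We use two known results.

* **Dimension expanders [23].** There is a constant $\kappa_0>0$ and, for all large $M$, an explicit set $\mathcal A$ of constantly many linear maps of $\mathbb F^M$ such that $\dim(U+\sum_{A\in\mathcal A}AU)\ge(1+\kappa_0)\dim U$ whenever $\dim U\le M/2$.
* **The Balog–Szemerédi–Gowers theorem [24] combined with the polynomial Freiman–Ruzsa theorem [25].** Let $E(X)$ count the solutions of $x_1+x_2=x_3+x_4$ in $X\subseteq\mathbb F^M$. If $E(X)\ge|X|^3/\lambda$ with $\lambda\ge2$, then some subspace $U$ with $|U|\le|X|$ has a coset containing at least $\lambda^{-c_0}|X|$ points of $X$. The constant $c_0$ is absolute.

We add the transposes to $\mathcal A$. If $\dim U>M/2$ and $U'=U+\sum_AA^{\mathsf T}U$, then $U'^\perp+\sum_AAU'^\perp\subseteq U^\perp$. Applying the expansion property to $U'^\perp$ shows that every subspace $U$ satisfies

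$$\dim\Big(U+\sum_{A\in\mathcal A}AU\Big)-\dim U\ge\frac{\kappa_0}{1+\kappa_0}\min(\dim U,\,M-\dim U). \tag{3}$$

**Lemma 4.** *There are integers $e$ and $T$, depending only on $\delta$, with the following property. For every large multiple $n_1$ of $2^{e+1}$, one can compute in polynomial time subspaces $R_1,\dots,R_T\subseteq\mathbb F^{n_1}$ of dimension $2m=2^{-e}n_1$. Every set $S\subseteq\mathbb F^{n_1}$ with $|S|\le2^{(1-\delta)n_1}$ has a partition $S_1,\dots,S_T$ such that each coset of $R_i$ contains at most $2^{m/2}$ points of $S_i$.*

*Proof.* On $\mathbb F^M\times\mathbb F^M$ consider the maps $\pi_\infty(x,y)=x$ and $\pi_A(x,y)=y+Ax$ for $A\in\mathcal A\cup\{0,\mathbb 1\}$. Each has a kernel of dimension $M$. We claim that some $\theta=\theta(\delta)>0$ has the following property for large $M$. If $1/4\le\rho\le1-\delta$ and $0<|S|\le2^{2\rho M}$, then some fibre of one of these maps contains between $1$ and $2^{(\rho-\theta)M}$ points of $S$.

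Suppose not, and put $\lambda=2^{\theta M}$ and $L=2^{(\rho+\theta)M}$. Every fibre that meets $S$ then contains more than $L/\lambda^2$ of its points, so every image of $S$ has at most $L$ points. For $X=\pi_\infty S$ and $Y=\pi_0S$ we get $|X|>L/\lambda^2$ and $|S|>L^2/\lambda^4$.

The equation $x+y=x'+y'$ with $x,x'\in X$ and $y,y'\in Y$ has at least $|S|^2/L\ge L^3/\lambda^8$ solutions. By Cauchy–Schwarz it has at most $\sqrt{E(X)E(Y)}$. Since $E(Y)\le L^3$, we obtain $E(X)\ge|X|^3/\lambda^{16}$. Hence there is a subspace $U$ with $|U|\le L$ and a coset $x_0+U$ such that

$$S'=\{(x,y)\in S:\ x\in x_0+U\}$$

has at least $L^2/\Lambda$ points, where $\Lambda=\lambda^{16c_0+4}$.

Call $y$ heavy if it occurs in at least $L/(2\Lambda)$ points of $S'$. At least $L^2/(2\Lambda)$ points of $S'$ have a heavy $y$. Heavy values in different cosets of $U$ give disjoint sets of sums $x+y$, so they occupy at most $2\Lambda$ cosets. Some product $(x_0+U)\times(y_0+U)$ thus contains at least $L^2/(4\Lambda^2)$ points of $S$. In particular $|U|\ge L/(2\Lambda)$.

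On this product the fibres of $\pi_A$ have size $|U|^2/|U+AU|\le L^2/|U+AU|$. Because $|\pi_AS|\le L$, it follows that

$$|U+AU|\le4\Lambda^2L\le8\Lambda^3|U|\qquad\text{for every }A\in\mathcal A .$$

The left side of Eq. (3) is therefore $O(\theta M+1)$. For small $\theta$, the bounds on $|U|$ give $\min(\dim U,M-\dim U)\ge\delta M/4$. This contradicts Eq. (3) once $\theta$ is small enough, and proves the claim.

Remove the points of the small fibre, assign them to the corresponding kernel, and repeat until $S$ is empty. No fibre is used twice. We obtain a partition in which each part has at most $2^{(\rho-\theta)M}$ points in any coset of its kernel. Now apply the same step inside each such coset, using a fixed basis of the kernel and the exponent $\max(\rho-\theta,1/4)$. Starting from $\rho=1-\delta$, the exponent reaches $1/4$ after $e=\lceil1/\theta\rceil$ rounds. There are then $T\le(|\mathcal A|+3)^e$ subspaces, and they do not depend on $S$. ∎

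## III. Privacy amplification based on adaptive composite coding

Let $n_1$ be the largest multiple of $2^{e+1}$ not exceeding $n/2$. Write $\mathbb F^n=H\oplus J$, where $H$ spans the first $n_1$ coordinates and $J$ spans the rest. For large $n$ we have $r\le(1-\delta)n_1$. Let $R_1,\dots,R_T\subseteq H$ be the subspaces of Lemma 4.

Put $\beta=\varepsilon^2/(64T(T+1)^2)$. Let $d=O(\log(n/\varepsilon))$ be the seed length in Lemma 2(i) for $\alpha=\delta$ and loss $\beta$. For a subspace $V\subseteq J$, define $V[s,j]\supseteq V$ by taking $V[s,j]/V$ to be the member with seed $s$ of that $j$-dimensional family in $J/V$. Gaussian elimination fixes coordinates on $J/V$. It also fixes $j$ *new vectors* that extend $V$ to $V[s,j]$. Their inner products with $z$ are called the *new bits*.

The remaining parameters are

$$m_i=4^id,\qquad v_0=\sum_{i=1}^T2m_i,\qquad v=v_0+(T-1)d,\qquad D=Td+v,$$

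$$\ell=\lfloor\delta n/4\rfloor,\qquad\gamma=\frac{\varepsilon^22^{-D}}{256},\qquad k'=n-v-\ell-r-1-\lceil\log(3/\gamma)\rceil .$$

The function $f$ is computed as follows.

1. For $i=1,\dots,T$, let $\sigma_i$ be the product string of $R_i$. Write $\sigma=(\sigma_1,\dots,\sigma_T)$.
2. Let $Y_i=\{0\}[\sigma_i,2m_i]$, and let $y_i$ be its product string. Extend $Y_1+\dots+Y_T$ by a fixed rule to a subspace $V_0\subseteq J$ of dimension $v_0$.
3. Put $u_0=0$. For $i=1,\dots,T$, set $s_i=y_i+u_{i-1}$ and $V_i=V_{i-1}[s_i,j_i]$, and let $u_i$ be the new bits. Here $j_i=d$ for $i<T$ and $j_T=\ell$. Write $W=V_T$ and $\tau=u_T$.
4. In $\mathbb F^n/W$ take the $k'$-dimensional $\gamma$-lossless family of Lemma 2(ii) with $\alpha=\delta/16$. Let $C_\tau\supseteq W$ be the preimage of its member with seed $\tau$, ignoring surplus seed bits. Let $\kappa$ be the new bits of $C_\tau$ over $W$. Output $K=(\tau,\kappa)$.

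Thus $V_0\subset V_1\subset\dots\subset V_T\subset C_\tau$ is a composite code in which each layer is selected by earlier readings.

The quantities $d$, $v$, $D$ and $\log(1/\gamma)$ are all $O(\log(n/\varepsilon))$, and $(1+\delta)r\le(1-\delta)n/2$. For small $c_1$ and large $n$, we therefore have $d\le m/2$ and $k'\ge0$, every use of Lemma 2(i) is permitted, and $\ell$ exceeds the seed length needed in step 4. All steps take polynomial time. The output length is

$$k=\ell+k'=n-r-O(\log(n/\varepsilon)).$$

*Proof of Theorem 1.* Let $\psi$ be a unit vector supported on $S$, with $|S|\le2^r$. For given $(V,s,j)$, apply Lemma 3 to the image of $S$ in $\mathbb F^n/(H+V)\cong J/V$. Let $G(V,s,j)\subseteq\mathbb F^n$ be the preimage of the resulting set $F_s$. It has three properties.

* (G1) It is $(H+V)$-invariant and is contained in $S+H+V$.
* (G2) No two of its points differ by a nonzero combination of the new vectors.
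* (G3) Each $x\in S+H+V$ lies outside it for at most a fraction $2\beta$ of the seeds $s$.

Define the record

$$\omega_i=(\sigma,\ \text{reading of }V_0,\ u_1,\dots,u_{i-1}).$$

It determines $V_{i-1}$ and $s_i$, and hence the set $G_{\omega_i}=G(V_{i-1},s_i,j_i)$. For a fixed value of $\omega_i$, the projector $\Pi_{\omega_i}$ is a function of the reading of $H+V_{i-1}$. By (G1) it commutes with $P_{G_{\omega_i}}$. Therefore

$$Q_i=\sum_{\omega_i}\Pi_{\omega_i}P_{G_{\omega_i}}$$

is an orthogonal projector. For the same reason, so is

$$Q^{(g)}=\sum_{\sigma_g}\Pi_{\sigma_g}P_{G(\{0\},\sigma_g,2m_g)},\qquad g=1,\dots,T.$$

We first show that $\psi$ is close to $Q_T\psi$, and then bound the error on $Q_T\psi$.

**Step 1: one of the initial seeds is good.** Apply Lemma 4 to the intersection of $S$ with each coset of $H$. This partitions $S$ into sets $S_1,\dots,S_T$ such that each coset of $R_g$ contains at most $2^{m/2}\le2^{m-d}$ points of $S_g$. By Lemma 1(b), $\sigma_g$ is flat on $S_g$. Put $\psi_g=P_{S_g}\psi$. Lemma 1(c) and (G3) give

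$$\|(\mathbb 1-Q^{(g)})\psi_g\|\le2\sqrt\beta\,\|\psi_g\|. \tag{4}$$

**Step 2: the good seed enters the chain.** Let $\varphi=Q^{(g)}\varphi$. Consider the partial record

$$\omega^\circ=(\sigma,\ \text{readings of }Y_1,\dots,Y_{g-1},\ u_1,\dots,u_{g-1}),$$

which determines $V_{g-1}$ and $u_{g-1}$. For fixed $\omega^\circ$, the projector $\Pi_{\omega^\circ}$ is $\Pi_\sigma$ times a function of the reading of a subspace $V'\subseteq V_{g-1}$. This subspace is spanned by $Y_1,\dots,Y_{g-1}$ and the new vectors of the first $g-1$ rounds, so

$$\dim V'\le\sum_{i<g}(2m_i+d)\le m_g-d .$$

Hence $\Pi_{\omega^\circ}\varphi$ is supported on $G(\{0\},\sigma_g,2m_g)+V'$. By (G2), this set has at most $|V'|$ points in each coset of $Y_g$. By Lemma 1(b), $y_g$ is flat on it, and so is $s_g=y_g+u_{g-1}$.

The sets $G(V_{g-1},s,j_g)$ are $Y_g$-invariant. Apply Lemma 1(c) to their complements, using (G3), and sum over $\omega^\circ$. Since $\omega_g$ refines $(\omega^\circ,s_g)$, the result is

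$$\|(\mathbb 1-Q_g)Q^{(g)}\|\le2\sqrt\beta. \tag{5}$$

**Step 3: the chain stays good.** Let $i<T$ and $\varphi=Q_i\varphi$. Each $\Pi_{\omega_i}\varphi$ is supported on $G_{\omega_i}$, and $u_i$ is flat on this set by (G2) and Lemma 1(a). The record $\omega_i$ fixes $V_i$ and $y_{i+1}$, so $s_{i+1}=y_{i+1}+u_i$ is flat as well. Apply Lemma 1(c) to the complements of the $V_i$-invariant sets $G(V_i,s,j_{i+1})$, and sum over $\omega_i$. This gives

$$\|(\mathbb 1-Q_{i+1})Q_i\|\le2\sqrt\beta. \tag{6}$$

Now apply $Q^{(g)},Q_g,\dots,Q_T$ to $\psi_g$ in turn. By Eqs. (4)–(6), each projector moves the vector by at most $2\sqrt\beta\|\psi_g\|$. Since $\sum_g\|\psi_g\|\le\sqrt T$,

$$\|(\mathbb 1-Q_T)\psi\|\le2(T+1)\sqrt{T\beta}=\varepsilon/4. \tag{7}$$

**Step 4: the last code extracts the key.** Write $t=\omega_T$, a string of $D$ bits, and put

$$\chi_t=P_{G_t}\psi,\qquad\varphi_t=\Pi_t\chi_t,\qquad\text{so that}\quad Q_T\psi=\sum_t\varphi_t .$$

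Fix an operator $O$ from Eq. (1). Let $O_t$ be the corresponding operator for the algorithm run with $t$ frozen, so that $W$ is fixed and $\tau$ is linear in $z$. Then $O=\sum_t\Pi_tO_t$, and $\Pi_t$ commutes with $O_t$. Consequently

$$\langle Q_T\psi|O|Q_T\psi\rangle=\sum_t\langle\varphi_t|O_t|\varphi_t\rangle=\sum_t\langle\chi_t|O_t|\varphi_t\rangle. \tag{8}$$

This identity is the central point. The nonlinear projector $\Pi_t$ may spread $\varphi_t$ over exponentially many more strings than $S$ contains. It has, however, been removed from the left vector, and $\chi_t$ is still supported on $S$. Both vectors are supported on $G_t$, where $\tau$ is flat.

Fix $t$ and drop it from the vectors. Let $\bar N_\tau$ be the mean of $N_{\tau\kappa}$ over $\kappa$, and decompose

$$O_t=\sum_\tau\Pi_\tau\otimes\bar N_\tau+\sum_\tau\Pi_\tau O'_\tau,\qquad O'_\tau=\sum_\kappa\Pi_{\kappa|\tau}\otimes(N_{\tau\kappa}-\bar N_\tau).$$

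Here $\Pi_{\kappa|\tau}$ projects onto the value $\kappa$ of the new bits of $C_\tau$.

The $\bar N_\tau$ sum to zero. The first sum therefore contains only operators $Z^w$ in which $w$ is a nonzero combination of the new vectors of $W$. By (G2) it contributes nothing to $\langle\chi|O_t|\varphi\rangle$.

The operator $O'_\tau$ is Hermitian, has norm at most 2, and contains only $Z^w$ with $w\in C_\tau\setminus W$. Apply Lemma 3 to the image of $S$ in $\mathbb F^n/W$. Let $F_\tau$ now denote the preimage of the resulting set, and put $\Omega_\tau=(F_\tau+C_\tau)\setminus F_\tau$. Both sets are $W$-invariant. The set $F_\tau$ contains at most one coset of $W$ in each coset of $C_\tau$. Hence $O'_\tau$ maps vectors supported on $F_\tau$ to vectors supported on $\Omega_\tau$, and

$$\langle\chi|\Pi_\tau O'_\tau|\varphi\rangle=\langle\Pi_\tau(\mathbb 1-P_{F_\tau})\chi|O'_\tau|\Pi_\tau\varphi\rangle+\langle\Pi_\tau P_{F_\tau}\chi|O'_\tau|\Pi_\tau P_{\Omega_\tau}\varphi\rangle .$$

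Lemma 1(c), combined with parts (a) and (b) of Lemma 3 respectively, gives

$$\sum_\tau\|\Pi_\tau(\mathbb 1-P_{F_\tau})\chi\|^2\le4\gamma,\qquad\sum_\tau\|\Pi_\tau P_{\Omega_\tau}\varphi\|^2\le4\gamma\|\varphi\|^2 .$$

Also $\|\Pi_\tau P_{F_\tau}\chi\|\le\|\Pi_\tau\chi\|$. Cauchy–Schwarz over $\tau$ now yields

$$|\langle\chi_t|O_t|\varphi_t\rangle|\le8\sqrt\gamma\,\|\varphi_t\| .$$

There are at most $2^D$ records, so $\sum_t\|\varphi_t\|\le2^{D/2}$. The expression in Eq. (8) is thus at most $8\sqrt{\gamma2^D}=\varepsilon/2$. By Eq. (7), replacing $Q_T\psi$ with $\psi$ changes it by at most $\varepsilon/2$. Hence $\Delta(f,\psi)\le\varepsilon$. ∎

In applications the set of conjugate outcomes depends on classical data, and the premise holds only with high probability. The same function covers this case.

**Corollary 1.** *Let $B$ be a classical register, and let $X$ be the outcome of a conjugate measurement on Alice's qubits. The following bounds hold for the function of Theorem 1, even if Eve receives $B$.*

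*(a) If there are sets $S_b$ with $|S_b|\le2^r$ and $\Pr[X\notin S_B]\le\eta$, the error is at most $\varepsilon+2\sqrt\eta$. This also holds for subnormalized states.*

*(b) If $H^\eta_{\max}(X|B)\le r-4\log(1/\eta)$, the error is at most $\varepsilon+5\eta$.*

*Proof.* (a) Let $\psi_b$ purify the unnormalized state for $B=b$, and apply Theorem 1 to $P_{S_b}\psi_b$. By Eq. (1), the total error is at most

$$\sum_b\big(\varepsilon\|\psi_b\|^2+2\|\psi_b\|\,\|(\mathbb 1-P_{S_b})\psi_b\|\big)\le\varepsilon+2\sqrt\eta .$$

(b) Let $p$ be the distribution of $(X,B)$. The smoothing can be done classically [26]. There is thus a subnormalized $p'$ within purified distance $\eta$ of $p$ such that

$$\sum_b\Big(\sum_x\sqrt{p'(x,b)}\Big)^2\le2^r\eta^4 .$$

Put $S_b=\{x:\ p'(x,b)>2^{-r}p'(b)\}$. The $p'$-weight outside these sets is at most

$$2^{-r/2}\sum_b\sqrt{p'(b)}\sum_x\sqrt{p'(x,b)}\le\eta^2 .$$

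Since $\|\sqrt p-\sqrt{p'}\|_2\le\sqrt2\,\eta$, the $p$-weight outside them is at most $(1+\sqrt2)^2\eta^2$. Now apply (a). ∎

Part (b) gives the key length $n-H^\eta_{\max}(X|B)$ of Refs. [2,3], up to logarithmic terms and without a seed. The register $B$ may hold the outcome of any measurement on Bob's system.

The complete protocol for entanglement-based BB84 is as follows.

(0) Alice and Bob fix an error threshold $Q$ and a linear code with a syndrome of $m_{\rm EC}$ bits. They put $\nu=2\sqrt{\ln(1/\varepsilon)/n}$ and $r=\lceil nh(Q+\nu)\rceil$, and require $Q+\nu\le1/2$ and $r\le(1/2-\delta)n$.

(1) They receive $2n$ qubit pairs in an arbitrary state. They measure $n$ randomly chosen pairs in the conjugate basis, and abort if the error rate exceeds $Q$.

(2) They measure the other pairs in the key basis and obtain $z$ and $z'$.

(3) Alice computes $f(z)=(K_0,K_1)$, where $K_0$ has $O(\log(n/\varepsilon))$ bits. She announces $K_0$, which selects a hash $g$ of the form (2) with collision probability at most $\varepsilon$.

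(4) She sends the syndrome of $z$ and the tag $g(z)$, both encrypted with a pre-shared one-time pad as in Ref. [27].

(5) Bob corrects $z'$ to $\hat z$ by syndrome decoding and aborts if $g(\hat z)\ne g(z)$. Otherwise Alice keeps $K_1$, and Bob keeps the corresponding part of $f(\hat z)$.

To prove security, give Eve the bit-error pattern $z+z'$. Its measurement commutes with that of the phase-error pattern, so the distribution of phase errors is unchanged. By Hoeffding's inequality for sampling without replacement [28], the probability that the test passes while the key pairs carry more than $(Q+\nu)n$ phase errors is at most $e^{-n\nu^2/2}=\varepsilon^2$. Let $B$ contain the test data and the outcome of a virtual conjugate measurement by Bob. Let $S_b$ be the Hamming ball of radius $(Q+\nu)n$ around that outcome. By Corollary 1(a), on the branch where the test passes, $(K_0,K_1)$ is within $3\varepsilon$ of being uniform and independent of Eve's system and of $z+z'$.

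The padded messages reveal nothing. The residual error $z+\hat z$ is a function of $z+z'$, and Bob's decision is a function of $z+z'$ and $K_0$. A wrong string is therefore accepted with probability at most $4\varepsilon$, and the final key is $6\varepsilon$-secret. After the pad is replaced, the net key length is at least

$$n\big[1-h(Q+\nu)\big]-m_{\rm EC}-O(\log(n/\varepsilon)).$$

With capacity-achieving reconciliation the asymptotic rate is $1-2h(Q)$. The condition $h(Q)<1/2$ required by Theorem 1 is exactly the condition that this rate be positive.

## IV. Conclusion

We have shown that a composite code selected by the raw key can replace seeded hashing whenever the conjugate outcome is confined to at most $2^{(1/2-\delta)n}$ possibilities. One polynomial-time function serves every such set and every quantum attack, and its output is within $O(\log(n/\varepsilon))$ bits of the optimum. In BB84 no fresh randomness is needed after parameter estimation, although basis choices, authentication and the pad are still required.

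Two limitations remain. The constants inherited from Lemma 4 are very large, so the result is asymptotic and is not yet a practical replacement for Toeplitz hashing. For $r\ge n/2$ we have only the non-explicit function of Section II. An explicit function for $r/n>1/2$ would select Walsh–Hadamard rows with the restricted isometry property beyond the square-root bottleneck, a problem on which Ref. [29] reports recent progress for general matrices.
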